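\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\U{\mathrm U}
\newcommand\Z{\mathbb Z}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\cA{\mathsf C}
\newcommand\Hb{\mathsf H}
\newcommand\Pcal{\mathcal P}
\newcommand\X{\mathcal X}

\title{A short proof of the elliptic $b$-Hurwitz expansion\\ of the Jack heat trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lemoine's theorem \cite{Lem26} that the Jack heat trace has a large-$N$ expansion to every order, with coefficients given by two coupled elliptic $b$-Hurwitz generating functions. An elementary property of the median shows that each eigenvalue is at least a fixed multiple of its large-$N$ limit. Taylor's formula can then be applied term by term to the whole spectral sum, with no cutoff and no deviation estimate. The resulting error bound is explicit and holds for all ranks and all orders. In particular, a suitable truncation of the divergent series is exponentially accurate.
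\end{abstract}

\tableofcontents

\section{Introduction}

The Jack heat trace connects a spectral problem with an enumerative one. On the spectral side, it is the sum
\begin{equation}\label{eq:Z}
Z_{\alpha,N}(t)=\sum_{\lambda}e^{-\frac t2\kappa(\lambda)},\qquad
\kappa(\lambda)=\frac1D\sum_{i=1}^N\lambda_i(\alpha\lambda_i+N+1-2i),\qquad D=N+\alpha-1,
\end{equation}
over the signatures $\lambda=(\lambda_1\geq\dots\geq\lambda_N)\in\Z^N$, where $t,\alpha>0$. For $\alpha=1$ this is the central heat trace of $\U(N)$. Gross and Taylor \cite{GT93} expanded it formally in $1/N$, Lemoine \cite{Lem22} proved its convergence, and Lemoine and Ma\"ida \cite{LM25a,LM25b} established the full expansion and its expression through coverings of the torus.

On the enumerative side, Chapuy and Do\l\k{e}ga \cite{CD22} showed that Jack polynomials of parameter $\alpha=1+b$ count generalized coverings of the sphere, with $b$ marking nonorientability. Lemoine \cite{Lem26} introduced the corresponding numbers for the torus. His main theorem \cite[Theorems~2.5 and~4.3]{Lem26} states that $Z_{\alpha,N}(t)$ has an asymptotic expansion in $1/D$ and that these numbers give its coefficients.

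The only proof we know is that of \cite{Lem26}, which adapts the method of \cite{LM25a,LM25b}. A signature is encoded by two partitions $\mu,\nu$ and an integer $m$, so that $\kappa=E+2F/D$ with $E$ and $F$ independent of $N$. The sum is then split at $|\mu|+|\nu|=N^{1/4}$. Below this threshold, Taylor's formula is combined with an estimate of $e^{t|F|/D}$. Above it, one uses the domination lemma of \cite{LM25a}, a comparison of the Jack and Schur spectra, and tail bounds for random partitions. A last tail bound removes the threshold from the coefficients. Since the threshold does not appear in the result, one may ask the following.

\begin{question}\label{q:termwise}
Can the spectral sum be expanded term by term, with one summable bound for all the remainders?
\end{question}

\paragraph{Main results.}
The answer is yes, and the bound obtained is stronger than the original statement. Throughout, $A=\max(\alpha,\alpha^{-1})$, and $a_r(\alpha,t)$ denotes the coefficient of \cite{Lem26}, recalled in \eqref{eq:ar}.

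\begin{theorem}[See Theorems~\ref{thm:expansion} and~\ref{thm:chiral}]\label{thm:main}
For all $t,\alpha>0$, $N\geq1$ and $n\geq0$,
\begin{equation}\label{eq:main}
\left|Z_{\alpha,N}(t)-\sum_{r<n}\frac{a_r(\alpha,t)}{D^r}\right|
\leq a_0\Bigl(\alpha,\frac t{8A}\Bigr)\,n!\left(\frac{128A^3}{tD}\right)^n .
\end{equation}
For $\alpha=1+b\geq1$, the formal series $\sum_ra_r(\alpha,t)x^r$ is the chiral--antichiral elliptic $b$-Hurwitz series $\mathcal Z_{b,t}(x)$ of \eqref{eq:chiral}.
\end{theorem}

Taking $n=p+1$ gives Theorems~2.5 and~4.3 of \cite{Lem26}, including local uniformity in the parameters. Those theorems concern a fixed order and large $N$, whereas \eqref{eq:main} also allows the order to grow with $N$.

The new ingredient is the inequality $\kappa\geq E/(2A)$. The Lagrange remainder in the expansion of $e^{-t\kappa/2}$ is evaluated between $E$ and $\kappa$, so it decays exponentially in $E$ however large $F/D$ may be. The closest earlier estimate is the domination lemma \cite[Lemma~4.1]{LM25a}, which for $\alpha=1$ reads $\kappa\geq\frac12(|\mu|+|\nu|)+(m+(|\mu|-|\nu|)/N)^2$. We do not use it. Our inequality has no shift in $m$, and is proved directly for every $\alpha$. Table~\ref{tab:comparison} lists what is replaced.

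\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.21\textwidth}p{0.47\textwidth}p{0.24\textwidth}@{}}
\toprule
Step & In \cite{Lem26} & Here\\
\midrule
Lower bound on $\kappa$ & Imported domination lemma, then Jack--Schur comparison & $m$ is a median of $\lambda$\\
Taylor remainder & Cutoff at $N^{1/4}$, Young's inequality, exponential moment & Lagrange's formula\\
Large partitions & Shifted theta sums, tail bounds for the trace and the coefficients & Missing terms have $E\geq N/2$\\
\bottomrule
\end{tabular}
\caption{The estimates in the two proofs.}
\label{tab:comparison}
\end{table}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:heat} and~\ref{sec:chiral}. Once the trace is written as \eqref{eq:Z}, we need only Taylor's formula and Euler's product for partitions. Section~\ref{sec:hurwitz} is not used in that proof. It rederives the three interpretations of the elliptic $b$-Hurwitz numbers \cite[Theorem~1.3]{Lem26} from the genus-zero theorem of \cite{CD22}, so that the geometric meaning of the coefficients is also established here.

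\section{The Jack heat trace at large rank}\label{sec:heat}

This section proves \eqref{eq:main}. We recall the origin of the spectral sum, compare each eigenvalue with its limit, and expand.

\subsection{The spectrum}

The deformed radial Laplacian
\[
\mathscr L_{\alpha,N}=\frac\alpha D\sum_i\partial_{\theta_i}^2+\frac1D\sum_{i<j}\cot\Bigl(\frac{\theta_i-\theta_j}2\Bigr)(\partial_{\theta_i}-\partial_{\theta_j})
\]
acts in the space of symmetric functions on the $N$-torus that are square integrable for the weight $\prod_{i<j}|e^{\mathrm i\theta_i}-e^{\mathrm i\theta_j}|^{2/\alpha}$. It is classical that the Jack Laurent polynomials, indexed by signatures $\lambda$, form an orthogonal basis of this space and are eigenfunctions with eigenvalues $-\kappa(\lambda)$; see \cite[Chapter~VI]{Mac95}. The trace of $e^{\frac t2\mathscr L_{\alpha,N}}$ is therefore \eqref{eq:Z}. This formula is also the starting point of \cite{Lem26}.

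\subsection{Stable coordinates and the median}

Let $\Pcal$ be the set of partitions. A partition $\rho$ has size $|\rho|$, length $\ell(\rho)$ and Jack content
\[
\cA_\alpha(\rho)=\sum_{(i,j)\in\rho}\bigl(\alpha(j-1)-(i-1)\bigr).
\]
On the set $\X=\Pcal\times\Pcal\times\Z$ of triples $(\mu,\nu,m)$, define
\[
S=|\mu|+|\nu|,\qquad E=S+\alpha m^2,\qquad
F=\cA_\alpha(\mu)+\cA_\alpha(\nu)+\alpha m(|\mu|-|\nu|)-\tfrac12\alpha(\alpha-1)m^2 .
\]
Each cell of $\rho$ contributes at most $A|\rho|$ in absolute value, so $|\cA_\alpha(\rho)|\leq A|\rho|^2$. Since $|m|\leq m^2\leq m^4$ and $|\alpha-1|\leq A\alpha$, we get
\begin{equation}\label{eq:F}
|F|\leq AS^2+\alpha m^2S+A\alpha^2m^4\leq AE^2 .
\end{equation}
The coefficients of the expansion are
\begin{equation}\label{eq:ar}
a_r(\alpha,t)=\frac{(-t)^r}{r!}\sum_{\X}F^re^{-tE/2}.
\end{equation}
By Euler's product,
\[
a_0(\alpha,t)=\prod_{j\geq1}(1-e^{-tj/2})^{-2}\sum_{m\in\Z}e^{-t\alpha m^2/2}
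\]
is finite and continuous on $(0,\infty)^2$. As this holds for every $t>0$, any polynomial in $E$ is summable against $e^{-tE/2}$, and \eqref{eq:ar} converges absolutely by \eqref{eq:F}. The weights $e^{-tE/2}/a_0(\alpha,t)$ are the product law used in \cite[Theorem~2.5]{Lem26}, so \eqref{eq:ar} is the coefficient given there.

Following \cite{Lem22,LM25a}, put $k=\lceil N/2\rceil$ and attach to a signature $\lambda$ the triple
\[
m=\lambda_k,\qquad \mu_i=\lambda_i-m\quad(1\leq i<k),\qquad \nu_i=m-\lambda_{N+1-i}\quad(1\leq i\leq N-k).
\]
These formulas can be solved for $\lambda$, and they identify the signatures with
\[
\X_N=\{(\mu,\nu,m)\in\X:\ \ell(\mu)<N/2,\ \ell(\nu)\leq N/2\}.
\]
The identity in the next lemma is \cite[Proposition~2.1]{Lem26}, which we reprove. The inequality is what shortens the argument.

\begin{lemma}\label{lem:median}
On $\X_N$ one has $\kappa=E+2F/D$ and $\kappa\geq E/(2A)$.
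\end{lemma}

\begin{proof}
Summing the contents row by row gives
$\sum_i\rho_i(\alpha\rho_i+N+1-2i)=D|\rho|+2\cA_\alpha(\rho)$ for every partition $\rho$. The numbers $N+1-2i$ change sign under $i\mapsto i^*=N+1-i$, and so have sum zero. Substituting the coordinates in \eqref{eq:Z} therefore gives
\[
D\kappa=\alpha Nm^2+2\alpha m(|\mu|-|\nu|)+DS+2\cA_\alpha(\mu)+2\cA_\alpha(\nu)=DE+2F .
\]

For the inequality, write
\[
D\kappa=\alpha\sum_j\lambda_j^2+\frac12\sum_{i,j}|\lambda_i-\lambda_j|,\qquad S=\sum_j|m-\lambda_j| .
\]
The median $m$ lies between $\lambda_j$ and $\lambda_{j^*}$ for every $j$. Hence, for all $i$ and $j$,
\[
\lambda_j^2+\lambda_{j^*}^2\geq m^2,\qquad
|\lambda_i-\lambda_j|+|\lambda_i-\lambda_{j^*}|\geq|\lambda_j-\lambda_{j^*}|=|m-\lambda_j|+|m-\lambda_{j^*}| .
\]
Summing over $j$ yields $\sum_j\lambda_j^2\geq Nm^2/2$ and $\sum_j|\lambda_i-\lambda_j|\geq S$. (The latter is the classical fact that a median minimizes the total distance.) Thus $D\kappa\geq NE/2$, and we conclude with $D\leq AN$.
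\end{proof}

\subsection{Termwise expansion}

We can now answer Question~\ref{q:termwise}.

\begin{theorem}\label{thm:expansion}
The bound \eqref{eq:main} holds for all $t,\alpha>0$, $N\geq1$ and $n\geq0$. In particular, for every $p\geq0$,
\[
Z_{\alpha,N}(t)=\sum_{r=0}^p\frac{a_r(\alpha,t)}{(N+\alpha-1)^r}+O\bigl((N+\alpha-1)^{-p-1}\bigr),
\]
locally uniformly in $(t,\alpha)\in(0,\infty)^2$.
\end{theorem}

\begin{proof}
Set $c=t/(8A)$, $u=tF/D$ and $y=8A^2E/D$, so that \eqref{eq:F} reads $|u|\leq y\,cE$. By Lemma~\ref{lem:median} and \eqref{eq:ar}, the difference in \eqref{eq:main} is the sum over $\X$ of
\[
R=e^{-tE/2}\Bigl(\mathbf 1_{\X_N}\,e^{-u}-\sum_{r<n}\frac{(-u)^r}{r!}\Bigr).
\]
We claim that $|R|\leq y^ne^{-cE}$ on all of $\X$.

On $\X_N$, Lagrange's formula gives some $\vartheta\in[0,1]$ such that
\[
R=\frac{(-u)^n}{n!}\,e^{-\frac t2((1-\vartheta)E+\vartheta\kappa)} .
\]
Both $E$ and $\kappa$ are at least $E/(2A)$, so
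\[
|R|\leq y^n\,\frac{(cE)^n}{n!}\,e^{-2cE}\leq y^ne^{-cE}.
\]
Outside $\X_N$, one of the two partitions has at least $N/2$ rows. Then $E\geq N/2\geq D/(2A)$, so $y\geq1$ and
\[
|R|\leq e^{-tE/2}\,y^n\sum_{r<n}\frac{(cE)^r}{r!}\leq y^ne^{cE-tE/2}\leq y^ne^{-cE}.
\]
This proves the claim. Finally $E^n\leq n!\,(2/c)^ne^{cE/2}$, whence
\[
\sum_\X|R|\leq n!\Bigl(\frac{16A^2}{cD}\Bigr)^n\sum_\X e^{-cE/2}
=n!\Bigl(\frac{128A^3}{tD}\Bigr)^na_0(\alpha,c).
\]
This is \eqref{eq:main}. Its constants are continuous in $(t,\alpha)$, which gives local uniformity.
\end{proof}

\begin{remark}
Let $B=128eA^3/t$ and choose $n=\lfloor D/B\rfloor$. Since $n!\leq n^n$, the right-hand side of \eqref{eq:main} is then at most $a_0(\alpha,c)\,e^{1-D/B}$, which is exponentially small in $N$. For $\alpha\geq1$, the factorial in \eqref{eq:main} matches the growth of the coefficients found in \cite[Proposition~4.2]{Lem26}.
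\end{remark}

\section{Elliptic \texorpdfstring{$b$}{b}-Hurwitz numbers}\label{sec:hurwitz}

From now on $\alpha=1+b$ with $b\geq0$. The elliptic $b$-Hurwitz numbers and their generating series are defined in \cite{Lem26} by
\begin{equation}\label{eq:H}
\Hb_{1,b}(d,r)=\sum_{\rho\vdash d}\cA_\alpha(\rho)^r,\qquad
\mathscr H_b(q;\hbar)=\sum_{d,r\geq0}\Hb_{1,b}(d,r)\,q^d\frac{\hbar^r}{r!},
\end{equation}
with $0^0=1$. Section~\ref{sec:chiral} uses only this definition.

The rest of this section shows what these numbers count. The weights, the contraction in Proposition~\ref{prop:closure} and the sum over sewings in Theorem~\ref{thm:geometric} are Lemoine's. Our only change is to number the sheets, which removes the need to classify equivariant sewing data and their stabilizers. The resulting encoding by matchings goes back to \cite{GJ96} for maps and to \cite{BD22} for constellations. Matchings also appear in \cite[Section~3.4]{Lem26} for $b=1$.

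\subsection{Trace and genus-one closure}

Let $X$ be either the sphere with its equatorial reflection $\iota$, or the torus $E_T=\mathbb C/(\Z+\mathrm iT\Z)$ with $\iota(z)=\bar z$. A \emph{generalized covering} of degree $d$ is a possibly disconnected branched covering $f:\widetilde\Sigma\to X$ of degree $2d$, branched only over fixed points of $\iota$, together with a free involution $\jmath$ such that $f\jmath=\iota f$. Isomorphisms respect $f$ and $\jmath$. The \emph{source} is $\Sigma=\widetilde\Sigma/\jmath$. A fixed point of $\iota$ has \emph{profile} $\rho\vdash d$ if its ordinary profile lists each part of $\rho$ twice, and is \emph{simple} if $\rho=(2,1^{d-2})$.

A covering $C$ of the sphere has type $(\mu,\nu;r)$ if it is branched at most over $r+2$ given points of the equator, the first of profile $\mu$, the next $r$ simple, and the last of profile $\nu$. Fix a coherent measure of nonorientability in the sense of \cite{CD22}. It assigns a weight to each of the $2^dd!$ labellings of the constellation of $C$. Let $w_b(C)$ be the mean of these weights, multiplied by $2/\alpha$ for each component of the source. Automorphisms act freely on labellings, so the genus-zero $b$-Hurwitz number is
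\[
\Hb_{0,b}(\mu,\nu,r)=\sum_{[C]\text{ of type }(\mu,\nu;r)}\frac{w_b(C)}{|\Aut(C)|}.
\]

Equip the space $\Lambda_d$ of symmetric functions of degree $d$ with the product $\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}z_\mu\alpha^{\ell(\mu)}$, where $z_\mu=\prod_jj^{m_j}m_j!$ for $\mu=(1^{m_1}2^{m_2}\cdots)$. The Jack functions $J_\rho$, $\rho\vdash d$, form an orthogonal basis, and the Jack cut-and-join operator $\mathcal D_\alpha$ multiplies $J_\rho$ by $\cA_\alpha(\rho)$ \cite{Sta89,Mac95}. The only fact about $w_b$ that we need is the theorem of Chapuy and Do\l\k{e}ga \cite[Equation~(63) and Theorem~6.4]{CD22}, which is equally the input of \cite{Lem26} and which we state in the normalization used there:
\begin{equation}\label{eq:CD}
\sum_{\mu,\nu\vdash d}\Hb_{0,b}(\mu,\nu,r)\,p_\mu\otimes p_\nu
=\sum_{\rho\vdash d}\cA_\alpha(\rho)^r\,\frac{J_\rho\otimes J_\rho}{\langle J_\rho,J_\rho\rangle}.
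\end{equation}

\begin{proposition}\label{prop:closure}
For all $d,r\geq0$,
\[
\Hb_{1,b}(d,r)=\Tr_{\Lambda_d}(\mathcal D_\alpha^r)=\sum_{\mu\vdash d}z_\mu\alpha^{\ell(\mu)}\Hb_{0,b}(\mu,\mu,r).
\]
\end{proposition}

\begin{proof}
Compute the trace in the Jack basis, and apply $g\otimes h\mapsto\langle g,h\rangle$ to \eqref{eq:CD}.
\end{proof}

\subsection{Coverings of the torus}

Fix points $\mathbf x=(x_1,\dots,x_r)$ on one boundary circle of the annulus $E_T/\iota$, and an arc $a$ that joins the two boundary circles and avoids these points. Let $\mathfrak H_{d,r}$ be the set of classes of degree-$d$ generalized coverings of $E_T$ that are simply branched over the $x_i$ and unbranched elsewhere.

Cutting the source of $f\in\mathfrak H_{d,r}$ above $a$ creates left and right boundary circles. Capping them gives a covering $C(f)$ of the sphere. Alternatively, order the right circles and sew them back one at a time. If the two circles of a step lie on the same orientable component, give the step the factor $1$ when that component stays orientable and $b$ when it does not. Give every other step the factor $\alpha/2$. Let $s_b(f)$ be the product of the factors, averaged over all orders. The weighted count of \cite{Lem26} is
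\[
\#_{b,a}\mathfrak H_{d,r}=\sum_{[f]\in\mathfrak H_{d,r}}\frac{w_b(C(f))\,s_b(f)}{|\Aut(f)|}.
\]

\begin{theorem}\label{thm:geometric}
For all $d,r\geq0$, one has $\#_{b,a}\mathfrak H_{d,r}=\Hb_{1,b}(d,r)$.
\end{theorem}

\begin{proof}
The union of two perfect matchings of $\{1,\dots,2d\}$ consists of alternating cycles. Call the partition formed by their half-lengths its \emph{type}.

Cut along $a$, the annulus becomes a rectangle whose lower side is divided by $\mathbf x$ into $r+1$ segments. The source is tiled by $2d$ copies of this rectangle, which we number. Since $\jmath$ is free, the tiles are glued in pairs along the upper side and along each lower segment. This gives perfect matchings $\tau$ and, from left to right, $\sigma_0,\dots,\sigma_r$. The right side of tile $i$ is glued to the left side of a tile $\beta(i)$. Simple branching over $\mathbf x$ and the absence of branching over the ends of $a$ mean, respectively, that
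\[
\text{each }\sigma_{s-1}\cup\sigma_s\text{ has type }(2,1^{d-2}),\qquad\text{and}\qquad
\beta\tau=\tau\beta,\quad\beta\sigma_r=\sigma_0\beta .
\]
Conversely, any such matchings and permutation $\beta$ define a numbered covering. Take tiles $(i,\pm)$ above the two halves of $E_T$, and glue them with the matchings changing the sign and $\beta$ preserving it. The involution $\jmath(i,\pm)=(i,\mp)$ is free, because matchings have no fixed point and alternating cycles have even length. An automorphism preserving the numbering is trivial, so each class $[f]$ comes from $(2d)!/|\Aut(f)|$ tuples.

When the vertical sides are collapsed to points, the same description without $\beta$ applies to coverings of the sphere, the two distinguished profiles being the types of $\tau\cup\sigma_0$ and $\tau\cup\sigma_r$. The map $f\mapsto C(f)$ just forgets $\beta$. Hence
\begin{equation}\label{eq:tuples}
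\#_{b,a}\mathfrak H_{d,r}=\frac1{(2d)!}\sum_{\tau,\sigma_0,\dots,\sigma_r}w_b(C)\sum_\beta s_b(f).
\end{equation}

The cycles of $\tau\cup\sigma_r$ and $\tau\cup\sigma_0$ are the right and left boundary circles, and $\beta$ is an isomorphism between these two edge-coloured graphs. The inner sum is thus empty unless they have the same type $\mu$. In that case there are $\prod_jm_j!$ ways to pair the cycles, and two cycles of length $2j$ admit $2j$ isomorphisms, $j$ for each relative orientation. Fix a pairing and an order. Whatever the earlier steps, the factors of the $2j$ choices at a given step add up to $j+jb$ or to $2j\cdot\alpha/2$, that is, to $j\alpha$. Summing from the last step to the first, then over pairings, and averaging over orders gives $\sum_\beta s_b(f)=z_\mu\alpha^{\ell(\mu)}$. So \eqref{eq:tuples} equals $\sum_\mu z_\mu\alpha^{\ell(\mu)}\Hb_{0,b}(\mu,\mu,r)$, and Proposition~\ref{prop:closure} concludes.
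\end{proof}

\section{The chiral--antichiral form of the expansion}\label{sec:chiral}

It remains to express the coefficients \eqref{eq:ar} through the series \eqref{eq:H}. With $q_t=e^{-t/2}$ and $\alpha=1+b$, the chiral--antichiral series of \cite{Lem26} is
\begin{equation}\label{eq:chiral}
\mathcal Z_{b,t}(x)=\sum_{m\in\Z}e^{-t\alpha m^2/2}\,e^{\alpha btxm^2/2}\,
\mathscr H_b(q_te^{-\alpha tmx};-tx)\,\mathscr H_b(q_te^{\alpha tmx};-tx),
\end{equation}
where we have written out the expectation over the discrete Gaussian charge. It is a formal series in $x$: the sums over $m$ and over the degrees are taken coefficient by coefficient. Its truncation at degree $p$ is denoted by $[\mathcal Z_{b,t}]_{\leq p}$.

\begin{theorem}\label{thm:chiral}
For $t>0$ and $b\geq0$, one has $\mathcal Z_{b,t}(x)=\sum_{r\geq0}a_r(1+b,t)x^r$. Consequently, for every $p\geq0$ and every compact set $K\subset(0,\infty)\times[0,\infty)$,
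\[
\sup_{N\geq1}\ \sup_{(t,b)\in K}\,(N+b)^{p+1}\left|Z_{1+b,N}(t)-[\mathcal Z_{b,t}]_{\leq p}\Bigl(\frac1{N+b}\Bigr)\right|<\infty .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:H}, $\mathscr H_b(q;\hbar)=\sum_{\rho\in\Pcal}q^{|\rho|}e^{\hbar\cA_\alpha(\rho)}$. Insert this in \eqref{eq:chiral}, with $\rho=\mu$ in the first factor and $\rho=\nu$ in the second. Collecting the exponents gives
\[
\mathcal Z_{b,t}(x)=\sum_\X e^{-tE/2}e^{-txF}=\sum_{r\geq0}a_r(\alpha,t)x^r .
\]
At each order in $x$, the terms being rearranged are bounded by $e^{-tE/2}$ times a polynomial in $E$, so all sums converge absolutely. The estimate is now \eqref{eq:main} with $n=p+1$.
\end{proof}

\end{document}
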